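# Local equilibration of fermions and bosons beyond the diffusion approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytical descriptions of local equilibration in quantum gases usually linearize the collision term or replace it by a diffusion operator with a prescribed temperature. Here two nonlinear, energy-conserving collision equations are solved without either step, at constant level density. For fermions, this is the Uehling–Uhlenbeck equation with an inverse-square dependence on the energy transfer. For bosons, it is an equation for splitting and merging with full Bose enhancement. Both moment hierarchies close, and the unique solution for any initial distribution with exponential tails is obtained as a convergent series with elementary time dependence. It tends to the Fermi–Dirac or Bose–Einstein distribution at the temperature fixed by the initial energy. In units of the inverse coupling, the generic equilibration times are exactly 2/3 for fermions and 4/5 for bosons, however far from equilibrium the system starts.

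*Keywords:* Kinetic equilibration; Quantum Boltzmann equation; Exact solutions; Nonlinear models

## 1. Introduction

A dilute quantum gas approaches local equilibrium through collisions that are blocked for fermions and stimulated for bosons. The statistical factors make the collision term [1] strongly nonlinear, and most analytical work therefore starts by simplifying it.

Wolschin expanded the collision term to second order in the energy transfer and obtained a nonlinear diffusion equation [2,3]. In Ref. [4] he solved it exactly for both statistics with constant diffusion and drift coefficients $D$ and $v$. Later work added the boundary conditions at the bosonic singularity [5], treated inelastic gluon scattering [6], and analysed the fermionic relaxation times [7]. In these solutions, the temperature $T=-D/v$ and the equilibration time are inputs. Fokker–Planck models with self-consistent coefficients conserve energy, and have been analysed near equilibrium [8]. For the collision integral itself, exact solutions are known after linearization [9,10], and algebraic convergence rates have been proved for the nonlinear fermionic equation with hard potentials [11].

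In classical kinetic theory, the moment equations of Maxwell molecules close [12], and a Fourier transform leads to the solution of the nonlinear equation [13]. There is a relativistic counterpart [14]. I am not aware of an analogue with Pauli blocking or Bose enhancement, and the present work provides one for each statistics. The strategy is that of Refs. [12,13]; the transform with respect to energy was used for the linearized quantum problem in Ref. [9]. The new ingredient is a pair of identities that close the quantum terms. Compared with Refs. [2–7], no expansion in the energy transfer is made, the transition rates follow the evolving distribution, and temperature and equilibration time are results.

The equations are set up in Sec. 2 and solved in Sec. 3. Uniqueness and the exact rates of equilibration are proved in Sec. 4, and explicit examples follow in Sec. 5. Sec. 6 states the conclusions and the limits of the model.

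## 2. Kinetic model

The system is homogeneous and has a constant level density. Time is measured in units of the inverse coupling constant, $1/\gamma^-$ for fermions and $1/\gamma^+$ for bosons.

For fermions, the energies cover the real axis, with a filled sea at $\epsilon\to-\infty$, and

$$
\partial_t n_1=\int d\epsilon_2d\epsilon_3d\epsilon_4\,\frac{\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)}{(\epsilon_1-\epsilon_3)^2}\big[(1-n_1)(1-n_2)n_3n_4-(1-n_3)(1-n_4)n_1n_2\big]. \tag{1}
$$

This is the collision term from which Ref. [4] starts, with sharp energy conservation and a squared matrix element proportional to $\omega^{-2}$, where $\omega$ is the energy transfer. Such a kernel was inferred from measurements in mesoscopic wires [15], and derived for energy exchange through magnetic impurities [16].

A transition $\epsilon\to\epsilon+\omega$ has the self-consistent rate $S(\omega)/\omega^2$, where

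$$
S(\omega)=\int n(x+\omega)[1-n(x)]\,dx\ge0,\qquad S(-\omega)=S(\omega)+\omega . \tag{2}
$$

With $f=n-\theta(-\epsilon)$ and a test function $\psi$, Eq. (1) reads

$$
\frac{d}{dt}\int\psi f\,d\epsilon=\int d\omega\,\frac{S(\omega)}{\omega^2}\int d\epsilon\;n(\epsilon)[1-n(\epsilon+\omega)]\,[\psi(\epsilon+\omega)-\psi(\epsilon)], \tag{3}
$$

with a principal value at $\omega=0$. Adding the contributions of $\pm\omega$ by means of Eq. (2) removes the singularity:

$$
\frac{d}{dt}\int\psi f\,d\epsilon=\iint_{x>y}n(x)[1-n(y)]\Big[\kappa_\psi(x-y)-\frac{\psi(x)-\psi(y)}{x-y}\Big]dx\,dy, \tag{4}
$$

$$
\kappa_\psi(\omega)=\omega^{-2}\int[n(x)-n(x+\omega)]\,[\psi(x+\omega)-\psi(x)]\,dx . \tag{5}
$$

The right-hand side of Eq. (4) vanishes for $\psi=1$ and $\psi=\epsilon$. I choose the zero of energy such that $\int f\,d\epsilon=0$.

For bosons I consider number-changing $1\leftrightarrow2$ processes, which dominate the equilibration of soft gluons [17]. For $\epsilon>0$,

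$$
\partial_t n(\epsilon)=\frac12\int_0^\epsilon (wI)(y,\epsilon-y)\,dy-\int_0^\infty (wI)(\epsilon,y)\,dy, \tag{6}
$$

$$
I(x,y)=n(x)n(y)-n(x+y)[1+n(x)+n(y)],\qquad w(x,y)=\frac1x+\frac1y-\frac1{x+y}. \tag{7}
$$

Both integrals are defined with a common cutoff on soft quanta, which is then removed. The spontaneous splitting rate at energy fraction $z$ is $P(z)\,dz/2$, with $P(z)=1/z+1/(1-z)-1$. As in the Bethe–Heitler regime, it is independent of energy. It differs from the gluon splitting function by the factor $1-z+z^2$, which lies between 3/4 and 1.

For an odd test function, let $Q(x,y)=w(x,y)[\psi(x+y)-\psi(x)-\psi(y)]$. The rate of change of $\int\psi n$ is $\frac12\iint QI$. The function $Q$ is symmetric and satisfies $Q(x-y,y)=Q(x,-y)=Q(y,-x)$. The stimulated decay terms can therefore be combined with the merging term:

$$
\begin{aligned}
\frac{d}{dt}\int\psi n\,d\epsilon={}&\frac12\iint n(x)n(y)\,[Q(x,y)-Q(x,-y)]\,dx\,dy\\
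&+\frac12\int d\epsilon\,n(\epsilon)\int_0^1P(z)\,[\psi(z\epsilon)+\psi((1-z)\epsilon)-\psi(\epsilon)]\,dz .
\end{aligned}\tag{8}
$$

For smooth $\psi$, the kernel $[Q(x,y)-Q(x,-y)]/(xy)$ is continuous on $x,y\ge0$. Equation (8) is thus meaningful for any finite nonnegative energy measure $\epsilon\,n\,d\epsilon$ on $[0,\infty)$. It conserves the energy.

Setting $f=n$ for bosons, I define for both statistics

$$
a_k=\frac1{(k-1)!}\int\epsilon^{k-1}f\,d\epsilon,\qquad E=a_2 , \tag{9}
$$

where only even $k$ are used for bosons. Note that $\epsilon f\ge0$ in both cases.

A distribution is called *admissible* if $E<\infty$ and $0\le n\le1$ for fermions, or $\epsilon\,n\,d\epsilon\ge0$ for bosons. A *solution* is an admissible distribution with constant $E$, and $a_1=0$ for fermions, that obeys the time-integrated Eq. (4) for all $\psi=e^{i\epsilon s}$, or Eq. (8) for all $\psi=\sin\epsilon s$. Other test functions follow by superposition.

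The initial distribution is arbitrary, except that $E>0$ and $\int\epsilon f\,e^{c|\epsilon|}d\epsilon<\infty$ for some $c>0$. By detailed balance, the stationary solutions with the same energy are

$$
n^\pm_{\rm eq}=\frac1{e^{\epsilon/T}\mp1},\qquad T=\frac{\sqrt{6E}}{\pi}. \tag{10}
$$

## 3. Analytical solution

For fermions and bosons, respectively, introduce the transforms

$$
\chi(s)=1+isF(s),\quad F(s)=\int f e^{i\epsilon s}d\epsilon;\qquad\quad \phi(s)=\int_0^\infty n\sin\epsilon s\,d\epsilon . \tag{11}
$$

Here $\chi$ is the Fourier transform of $-\partial_\epsilon n$. For $s\ge0$, admissibility gives the time-independent bounds $|\chi-1|\le Es^2$, $|\chi'|\le2Es$ and $|\phi'|\le E$.

*Closed equation for fermions.* The Pauli factors are removed by the identity

$$
\iint_{x>y}n(x)[1-n(y)]\big[e^{i(px+qy)}+e^{i(qx+py)}\big]dx\,dy=\frac{\chi(p)\chi(q)-\chi(p+q)}{pq}. \tag{12}
$$

To prove it, insert $n=\theta(-\epsilon)+f$. The term without $f$ vanishes, and the quadratic term is $-F(p)F(q)$. The linear terms add up to

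$$
\int dx\,f(x)\int_0^x dy\,\big[e^{i(px+qy)}+e^{i(qx+py)}\big]=\frac{F(p+q)-F(p)}{iq}+\frac{F(p+q)-F(q)}{ip}.
$$

With $\chi=1+isF$, the sum is Eq. (12). The case $q=-p$ gives

$$
2\int_0^\infty S(\omega)\cos p\omega\,d\omega=\frac{1-|\chi(p)|^2}{p^2},
$$

and in particular $\int_0^\infty S\,d\omega=E$.

For $\psi=e^{i\epsilon s}$, Eq. (5) gives $is\,\kappa_\psi=-2\chi(s)(1-\cos\omega s)/\omega^2$. The difference quotient in Eq. (4) equals $is\int_0^1e^{is[zx+(1-z)y]}dz$. Applying Eq. (12) with $p=zs$, $q=(1-z)s$, and using the symmetry $z\leftrightarrow1-z$, one finds

$$
\partial_t\chi(s)=\int_0^1\frac{dz}{z}\big[\chi(zs)\chi((1-z)s)-\chi(s)\big]-j(s)\chi(s), \tag{13}
$$

$$
j(s)=2\int_0^\infty S(\omega)\frac{1-\cos\omega s}{\omega^2}\,d\omega=\int_0^1\frac{1-z}{z^2}\big[1-|\chi(zs)|^2\big]dz . \tag{14}
$$

The first form shows that $0\le j\le Es^2$.

*Closed equation for bosons.* For $\psi=\sin\epsilon s$, the part of $Q$ that is odd in $y$ is

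$$
\begin{aligned}
\tfrac12[Q(x,y)-Q(x,-y)]=\int_0^s d\sigma\,\big[&\sin x\sigma\sin y\sigma+\sin x\sigma\sin y(s-\sigma)\\
&-\sin x\sigma\sin ys-\sin xs\sin y\sigma\big].
\end{aligned}
$$

The last two terms come from $1/x$ and $1/y$ in $w$. The first two come from $-1/(x+y)$, through

$$
\frac{\sin(x+y)s}{x+y}=\int_0^s\cos(x+y)\sigma\,d\sigma,\qquad \frac{\sin xs+\sin ys}{x+y}=\int_0^s\cos[x\sigma-y(s-\sigma)]\,d\sigma .
$$

Every term factorizes, so that Eq. (8) becomes

$$
\begin{aligned}
\partial_t\phi(s)={}&\frac12\int_0^1P(z)\big[\phi(zs)+\phi((1-z)s)-\phi(s)\big]dz\\
&+\int_0^s\phi(\sigma)\big[\phi(\sigma)+\phi(s-\sigma)-2\phi(s)\big]d\sigma .
\end{aligned}\tag{15}
$$

Equations (13) and (15) are equivalent to the kinetic equations. The evolution at $s$ involves only arguments between $0$ and $s$. By the bounds following Eq. (11), all integrands are dominated, so the transforms of any solution are continuously differentiable in $t$.

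*Moments.* Insert $\chi=\sum_{k\ge0}a_k(is)^k$ with $a_0=1$, and $\phi=a_2s-a_4s^3+\dots$ . With the harmonic numbers $H_m=\int_0^1[1-(1-z)^m]\,dz/z$, the fermionic moments obey

$$
\dot a_k=-H_{k-1}a_k+\sum_{l=1}^{k-1}\frac{(l-1)!(k-l)!}{k!}a_la_{k-l}+\sum_{l=2}^{k}\frac{b_l\,a_{k-l}}{l(l-1)}, \tag{16}
$$

where $b_l=\sum_{m=0}^l(-1)^ma_ma_{l-m}$. The bosonic moments obey

$$
\dot a_k=-\lambda_k^+a_k+\sum_{l=2,4,\dots}^{k-2}\Big[\frac1l+\frac1{k-l}-\frac1{k-1}-\frac{(l-1)!(k-l-1)!}{(k-1)!}\Big]a_la_{k-l}. \tag{17}
$$

These equations also hold for $a_1\neq0$, and they give $\dot a_1=\dot a_2=0$. Both have the form $\dot a_k=-\lambda_ka_k+N_k$, with a polynomial $N_k$ in lower moments only, and with

$$
\lambda_k^-=H_{k-1}-\frac{1+(-1)^k}{k(k-1)},\qquad \lambda_k^+=H_k-\frac{k+1}{2(k-1)} . \tag{18}
$$

The nonzero rates increase with $k$. They begin with $\frac32,\frac53,\frac{25}{12},\frac{133}{60}$ for fermions and $\frac54,\frac74,\frac{83}{40}$ for bosons. The hierarchy is solved by the recursion

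$$
a_k(t)=e^{-\lambda_kt}a_k(0)+\int_0^te^{-\lambda_k(t-t')}N_k(t')\,dt' . \tag{19}
$$

Each moment is thus a finite sum of exponentials. Powers of $t$ can occur only if a rate equals a sum of lower rates.

The moments are bounded uniformly in time. Choose $r>0$ with $\sum_{k\ge2}|a_k(0)|r^k\le1/10$, and let $Y_K=\sum_{k=2}^Kr^k\sup_t|a_k(t)|$. All nonzero rates exceed 1, so Eqs. (16), (17) and (19) with $a_1=0$ give

$$
Y_K\le\tfrac1{10}+2Y_{K-1}^2+Y_{K-1}^3 .
$$

By induction,

$$
\sum_{k\ge2}r^k\sup_{t\ge0}|a_k(t)|\le\frac15 . \tag{20}
$$

*Admissibility.* It must still be shown that the numbers (19) are the moments of an admissible distribution. Fix an even $K\ge4$. Let $\mathcal C$ be the closure of the convex set of moment vectors $(a_k)_{k\le K}$ of admissible distributions, with arbitrary particle number and energy. The hierarchy defines a polynomial vector field $V$ on this finite-dimensional space.

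Nagumo's theorem [18] states that a closed convex set is forward invariant under a locally Lipschitz field $V$ if $\ell(V(a))\ge0$ whenever a linear functional $\ell$ attains its minimum over the set at $a$.

By weak compactness, every $a\in\mathcal C$ has the form $a[f]+\alpha e_K$, with $f$ admissible, $\alpha\ge0$, and $e_K$ the last unit vector. This is because only the highest moment can lose weight to infinity. Let $\ell\ne0$ be minimal at $a$, and write $\ell(a[f])=\int\psi f$ with a polynomial $\psi$. Since $\ell$ is bounded below, $\ell(e_K)\ge0$. Minimality then implies that $\alpha\,\ell(e_K)=0$ and that $f$ minimizes $\int\psi f$. As $a_K$ enters $V$ only through $-\lambda_Ka_Ke_K$, the number $\ell(V(a))$ is the collision term at $f$, tested with $\psi$.

For fermions, the minimizer has $n=1$ where $\psi<0$ and $n=0$ where $\psi>0$, and $f$ has bounded support. The integrand of Eq. (3) is then nonnegative.

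For bosons, $\psi/\epsilon$ is nonnegative and vanishes on the support of the energy measure, which is a finite set. The second line of Eq. (8) is therefore nonnegative. For $x>0$ in the support and any $0<y<x$,

$$
Q(x,y)-Q(x,-y)=w_+\psi(x+y)+w_-\psi(x-y)+(w_--w_+)\psi(y)\ge0, \tag{21}
$$

where $w_+=w(x,y)<w_-=w(x-y,y)$. By continuity, the kernel $[Q(x,y)-Q(x,-y)]/(xy)$ is also nonnegative at $y=0$ and $y=x$. At $x=y=0$ it equals $\psi'''(0)$, which is nonnegative if $0$ belongs to the support.

Hence $\mathcal C$ is invariant in both cases. A weak limit $K\to\infty$ yields an admissible $f(\epsilon,t)$ with all the moments (19).

*Summation.* Equation (20) gives $\int|f|\sinh(r|\epsilon|)\,d\epsilon\le1/(5r)$ at all times. Therefore $F$ and $\phi$ are analytic in the strip $|{\rm Im}\,s|<r$, with bounds uniform in $t$. Reading $|\chi|^2$ as $\chi(s)\chi(-s)$, both sides of the time-integrated Eqs. (13) and (15) are analytic there and have the same Taylor coefficients. The constructed distribution is consequently a solution.

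The map $s=(4r/\pi)\,{\rm artanh}\,y$ takes the unit disc onto the strip. For all real $s$ and all $t\ge0$, it follows that

$$
F(s,t)\ \text{ or }\ \phi(s,t)=\sum_{m=0}^\infty c_m(t)\tanh^m\frac{\pi s}{4r}. \tag{22}
$$

Here $c_m$ is the coefficient of $y^m$ after substituting this map into the Taylor series. It is a fixed linear combination of $a_2(t),\dots,a_{m+1}(t)$. Fourier inversion returns the distribution.

For fermions the inversion can be avoided. The Meixner–Pollaczek polynomials defined by $M_0=1$ and $(m+1)M_{m+1}=2xM_m-mM_{m-1}$ form an orthonormal basis for the weight $1/\cosh\pi x$ [19]. Since $|f|\le1$, the integral $\int f^2\cosh r\epsilon\,d\epsilon$ is finite. Hence

$$
n(\epsilon,t)=\theta(-\epsilon)+\frac{r}{\pi\cosh r\epsilon}\sum_{m=0}^\infty M_m\Big(\frac{r\epsilon}{\pi}\Big)\int f(x,t)\,M_m\Big(\frac{rx}{\pi}\Big)dx , \tag{23}
$$

with convergence in the mean square at every time. Each integral is a finite combination of the moments (19).

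## 4. Fermions and bosons

Uniqueness and the approach to equilibrium follow from one comparison estimate. It adapts the power-weighted Fourier norms of Refs. [20,21] to the present case, in which $|\chi|\le1$ need not hold. Below, $0\le s\le R$ with arbitrary $R$, and all constants are independent of time.

The difference $\delta=\chi-\tilde\chi$ of two fermionic solutions with the same energy obeys $\partial_t\delta=\mathcal L\delta$, where

$$
\begin{aligned}
\mathcal L\delta={}&\int_0^1\frac{dz}z\big[\tilde\chi(zs)\delta((1-z)s)+\chi((1-z)s)\delta(zs)-\delta(s)\big]-j(s)\delta(s)\\
&+\tilde\chi(s)\int_0^1\frac{1-z}{z^2}\,{\rm Re}\big[(\chi+\tilde\chi)^*\delta\big](zs)\,dz .
\end{aligned}\tag{24}
$$

Write $\mathcal L=\mathcal L_0+\mathcal L_1$, where $\mathcal L_0$ is obtained by setting $\chi=\tilde\chi=1$ and $j=0$. For bosons, let $\delta=\phi-\tilde\phi$, and let $\mathcal L_0$ be the operator in the first line of Eq. (15). The remainder is

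$$
\mathcal L_1\delta=\int_0^s\Big\{\delta(\sigma)\big[(\phi+\tilde\phi)(\sigma)+(\phi+\tilde\phi)(s-\sigma)-2\tilde\phi(s)\big]-2\phi(\sigma)\delta(s)\Big\}d\sigma . \tag{25}
$$

Put $m_0=3/2$ for fermions and $m_0=1/2$ for bosons. The bounds following Eq. (11) give

$$
|\mathcal L_1\rho(s)|\le C_1s^2B(s) \tag{26}
$$

whenever $|\rho|\le B$ on $[0,s]$ and $B(\sigma)/\sigma^{m_0}$ is nondecreasing. Moreover, $\mathcal L_0s^m=-\mu(m)s^m$, with

$$
\mu^-(m)=H_m-\frac1m-\frac2{m(m-1)},\qquad \mu^+(m)=H_m-\frac1m-\frac{m-1}{2(m+1)} . \tag{27}
$$

In particular, $\mu^-(5)=119/60$ and $\mu^+(5)=7/4$.

*Comparison estimate.* Let $\rho$ be continuous, continuously differentiable in $t$, and uniformly $O(s^2)$ for fermions or $O(s)$ for bosons. Then, for $\lambda<\mu(5)$,

$$
|\rho(s,0)|\le As^5,\quad|\partial_t\rho-\mathcal L\rho|\le As^5e^{-\lambda t}\quad\Longrightarrow\quad|\rho|\le C_RAs^5e^{-\lambda t}. \tag{28}
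$$

For the proof, take the barrier

$$
B=e^{\beta s}\big(A's^5e^{-\lambda t}+\eta\,s^{m_0}e^{\Lambda t}\big),
$$

with $\eta>0$, $\Lambda>|\mu(m_0)|$ and $A'=A\max\{1,[\mu(5)-\lambda]^{-1}\}$. Apart from the local term $-\rho(s)$, all kernels in $\mathcal L_0$ are positive, and that of $\rho((1-z)s)$ is at least $1/(2z)$. For $m=m_0$ and $m=5$, therefore,

$$
\mathcal L_0[s^me^{\beta s}]\le-[\mu(m)+J(\beta s)]\,s^me^{\beta s},\qquad J(x)=\frac12\int_0^1\frac{dz}{z}(1-z)^5(1-e^{-xz}).
$$

The function $J$ is concave and unbounded, with $J(0)=0$. Choosing $\beta$ with $J(\beta R)\ge C_1R^2$ ensures that $J(\beta s)\ge C_1s^2$ on $[0,R]$.

One has $|\rho|<B$ at $t=0$, and for small $s>0$ at all times. At a first point of contact $|\rho|=B$, one would need $\partial_t|\rho|\ge\partial_tB$. But the positivity of the kernels and Eq. (26) give

$$
\partial_t|\rho|\le\mathcal L_0B+C_1s^2B+As^5e^{-\lambda t}<\partial_tB .
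$$

Contact is thus impossible, and $\eta\to0$ proves Eq. (28).

With $A=0$, this shows that the solution of Sec. 3 is the only one.

*Approach to equilibrium.* Now take the stationary solution (10) as the second solution. Its transforms are

$$
\chi_{\rm eq}=\frac{\pi Ts}{\sinh\pi Ts},\qquad \phi_{\rm eq}=\frac{\pi T}2\coth\pi Ts-\frac1{2s}.
$$

Let $\Delta_k=a_k(0)-a_k^{\rm eq}$. Define

$$
h=-i\Delta_3s^3e^{-3t/2}+\Delta_4s^4e^{-5t/3}\quad\text{(fermions)},\qquad h=-\Delta_4s^3e^{-5t/4}\quad\text{(bosons)}.
$$

In both cases $\partial_th=\mathcal L_0h$. The remainder $\rho=\delta-h$ is initially $O(s^5)$ and obeys $\partial_t\rho-\mathcal L\rho=\mathcal L_1h$. Equations (26) and (28) then yield, on every interval $[0,R]$,

$$
\chi-\chi_{\rm eq}=-i\Delta_3s^3e^{-3t/2}+\Delta_4s^4e^{-5t/3}+O(s^5e^{-\lambda t}), \tag{29}
$$

$$
\phi-\phi_{\rm eq}=-\Delta_4s^3e^{-5t/4}+O(s^5e^{-5t/4}). \tag{30}
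$$

From here on, $\lambda=3/2$ if $\Delta_3\ne0$, and $\lambda=5/3$ if $\Delta_3=0$. No smallness of the initial deviation has been assumed.

For bosons, Eq. (30) implies that the energy distribution converges weakly to the Bose–Einstein distribution with zero chemical potential. Every band-limited observable converges at least at the rate 5/4, and by Eq. (19) so does every moment $a_k$. If $\Delta_4\ne0$, the rate cannot be improved.

For fermions, Pauli's principle allows a stronger conclusion. Let $u=n-n_{\rm eq}$, let $U=\delta/(is)$ be its transform, and let $\|U\|^2=\int_0^\infty|U|^2ds=\pi\int u^2d\epsilon$. This norm is bounded in time. Setting $U=0$ for $s<0$, Eq. (13) gives

$$
\begin{aligned}
\partial_tU={}&\int_0^\infty\frac{\chi_{\rm eq}(\sigma)}{\sigma}[U(s-\sigma)-U(s)]\,d\sigma-\Big[\ln\frac s{s_0}+j\Big]U\\
&+\frac i2\int_0^sU(\sigma)U(s-\sigma)\,d\sigma+\frac is\,\chi_{\rm eq}\,(j-j_{\rm eq}).
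\end{aligned}\tag{31}
$$

The logarithm stands for $\int_0^s(1-\chi_{\rm eq})\,d\sigma/\sigma-\int_s^\infty\chi_{\rm eq}\,d\sigma/\sigma$, whose derivative is $1/s$.

Multiply by $U^*$, take the real part, and integrate over $[0,R]$. The first term is nonpositive by the Cauchy–Schwarz inequality, and $j\ge0$.

The convolution is $2\pi$ times the transform of $u_+^2$, where $u_+$ is the positive-frequency part of $u$. By M. Riesz's theorem that $u\mapsto u_+$ is bounded on $L^4$, and since $|u|\le1$, one has $\|u_+^2\|_2\le C\|u\|_4^2\le C\|u\|_2$.

For the last term, Eqs. (14) and (29) give

$$
\frac{|j-j_{\rm eq}|}{s}\le\int_0^s|U(\sigma)|(2+E\sigma^2)\frac{d\sigma}\sigma\le Ce^{-\lambda t}+Cs^{3/2}\|U\|,
$$

and $\chi_{\rm eq}$ decays exponentially. With $Z_R=\int_0^R|U|^2ds$ and a constant $C_2$ independent of $R$, it follows that

$$
\tfrac12\dot Z_R\le-\int_0^R\ln\frac s{s_0}\,|U|^2ds+C_2\|U\|^2+C_2e^{-2\lambda t}.
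$$

Choose $R_0$ with $\ln(R_0/s_0)\ge C_2+2$, and use Eq. (29) on $[0,R_0]$. For $R>R_0$,

$$
\dot Z_R\le-(2C_2+4)Z_R+2C_2\|U\|^2+C'e^{-2\lambda t}.
$$

Integrate in time with the factor $e^{(2C_2+4)t}$, let $R\to\infty$, and apply Gronwall's inequality. Since $2\lambda<4$, this gives the upper bound in

$$
c\,e^{-\lambda t}\le\Big(\int|n(\epsilon,t)-n_{\rm eq}(\epsilon)|^2d\epsilon\Big)^{1/2}\le C\,e^{-\lambda t},\qquad t\ge0 . \tag{32}
$$

The lower bound holds with $c>0$ unless $\Delta_3=\Delta_4=0$. It follows from Eq. (29) on a short interval of $s$.

## 5. Equilibration times and model calculations

Restoring the coupling constants, the equilibration times for generic initial distributions are

$$
\tau_{\rm eq}^-=\frac{2}{3\gamma^-},\qquad\tau_{\rm eq}^+=\frac4{5\gamma^+}. \tag{33}
$$

For particle–hole symmetric fermionic data, the first value is replaced by $3/(5\gamma^-)$. These times depend neither on the temperature nor on the size of the initial deviation. Unlike the times in Ref. [4], they are calculated from the collision term.

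For fermions, the first steps of the recursion (19) give

$$
\begin{aligned}
a_3&=\Delta_3e^{-3t/2},\\
a_4&=\tfrac7{10}E^2+\Delta_4e^{-5t/3},\\
a_5&=\tfrac{13}7E\Delta_3e^{-3t/2}+A_5e^{-25t/12},\\
a_6&=\tfrac{31}{70}E^3+\tfrac73E\Delta_4e^{-5t/3}+\tfrac1{47}\Delta_3^2e^{-3t}+A_6e^{-133t/60},
\end{aligned}\tag{34}
$$

and for bosons

$$
a_4=\tfrac25E^2+\Delta_4e^{-5t/4},\qquad a_6=\tfrac8{35}E^3+2E\Delta_4e^{-5t/4}+A_6e^{-7t/4}. \tag{35}
$$

The constants $A_k$ are fixed by the initial values. A relaxation-time ansatz would assign a single rate to all these moments.

The limits provide an independent check. They agree with the equilibrium values for even $k$, which are $2(1-2^{1-k})\zeta(k)T^k$ for fermions and $\zeta(k)T^k$ for bosons. At general order, the stationary form of Eq. (17) is a combination of Euler's and Miki's [22] convolution identities for the Bernoulli numbers.

As a fermionic example, take the double step that is prepared in biased wires [15], with $n=1/2$ for $|\epsilon|<\epsilon_b/2$. Then

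$$
T=\frac{\sqrt3}{2\pi}\epsilon_b,\qquad\int\epsilon^3f\,d\epsilon=\epsilon_b^4\Big[\frac{21}{320}-\frac1{20}e^{-5t/3}\Big]. \tag{36}
$$

The single step used in Ref. [4] has $E=0$. It is the ground state and remains stationary here, whereas the diffusion equation heats it to the prescribed temperature.

Double steps also show what distinguishes the inverse-square kernel. Replace $\omega^{-2}$ by an even function $\mathcal K(\omega)$, so that Eq. (4) acquires a factor $\omega^2\mathcal K(\omega)$. For $\psi=\epsilon^2$ one has $\kappa_\psi=0$. If $n=q\ne1/2$ on the step $-qd<\epsilon<(1-q)d$, with $0<q<1$, the initial decay rate of $a_3$ is

$$
-\frac{\dot a_3}{a_3}=\frac3{d^2}\int_0^d\omega^2\mathcal K(\omega)(d-\omega)\,d\omega .
$$

This is independent of $d$ only for $\mathcal K\propto\omega^{-2}$. For $\mathcal K=\omega^{-2}$ it reproduces the value 3/2.

As a bosonic example, take the gluon distribution $n=n_i\,\theta(q_s-\epsilon)$, considered in Ref. [4] for $n_i=1$. Then

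$$
T=\frac{\sqrt{3n_i}}{\pi}q_s,\qquad\int\epsilon^3n\,d\epsilon=q_s^4\Big[\frac35n_i^2+\frac{n_i(5-12n_i)}{20}e^{-5t/4}\Big]. \tag{37}
$$

This moment grows in time for $n_i>5/12$ and decreases for $n_i<5/12$. For $n_i=1$ and $q_s=1$ GeV, energy conservation fixes $T\simeq0.55$ GeV, close to the value of 0.5 GeV that was imposed in Ref. [4].

## 6. Conclusions

Two nonlinear quantum collision equations have been solved with their full statistical factors and exact energy conservation. For every admissible initial distribution with exponential tails, the solution exists globally, is unique, and is given by Eqs. (19) and (22), or by Eq. (23) for fermions. It approaches the Fermi–Dirac or Bose–Einstein distribution at the sharp rates of Eqs. (29), (30) and (32). Exact solvability therefore requires neither the diffusion approximation nor a prescribed temperature.

The results hold for constant level density and for the kernels in Eqs. (1) and (7). The solution is a convergent series rather than a single integral. For bosons, only number-changing processes are included, so condensation of cold atoms is not described, and convergence is established in the weak sense stated after Eq. (30). Within these limits, the solutions provide exact far-from-equilibrium tests for relaxation-time models, diffusion models and numerical collision algorithms.
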